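# Crane's paintbox chain, one site at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crane (2011) constructed a consistent Markov chain on the partitions of $\mathbb N$ with at most $k$ blocks and proved that it has a unique stationary law. We give a short, self-contained proof. Once the blocks are coloured, a step of the chain acts on the colour of each integer by a uniformly random function $[k]\to[k]$, whatever the paintbox. Such a function is sometimes constant, and this yields both the stationary partition and its uniqueness. The same observation gives an explicit mixing bound that does not depend on the paintbox.

## 1. The theorem

Fix $k\ge1$. Write $[n]=\{1,\dots,n\}$ and $(k)_m=k!/(k-m)!$. Let $\mathcal P$ and $\mathcal P_n$ be the sets of partitions of $\mathbb N$ and of $[n]$ with at most $k$ blocks. For a partition $A$, let $\#A$ be its number of blocks and $A|_b$ its restriction to a set $b$. The restrictions to the sets $[n]$ generate the compact topology and the $\sigma$-field of $\mathcal P$. A law $\eta$ on $\mathcal P$ is therefore determined by its marginals $\eta_n$ on the sets $\mathcal P_n$.

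Let $\nu$ be a probability measure on $\{s_1\ge\dots\ge s_k\ge0:\sum_j s_j=1\}$. Draw $s$ from $\nu$, give the integers independent labels with distribution $s$, and group together the integers with equal labels. The law $\varrho$ of this exchangeable partition is Kingman's *paintbox*. For a partition $A$ of a finite set $b\subset\mathbb N$, write $\varrho(A)=\varrho\{C:C|_b=A\}$.

**Crane's step.** List the blocks of every partition in order of least element, padded with empty sets to length $k$. Take partitions $C_1,\dots,C_k$ with law $\varrho$ and uniform permutations $\sigma_1,\dots,\sigma_k$ of $[k]$, all independent. Write $C_a=(C_{a,1},\dots,C_{a,k})$. From $B=(B_1,\dots,B_k)$, move to the partition whose blocks are the nonempty sets among

$$\bigcup_{a=1}^k\bigl(B_a\cap C_{a,\sigma_a(j)}\bigr),\qquad j\in[k].\tag{1}$$

The new partition depends continuously on $B$, the $C_a$ and the $\sigma_a$. Its law $p(B,\cdot)$ is thus a Markov kernel on $\mathcal P$.

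**Theorem.** *The following hold for every $\nu$.*

**(a)** *If $B|_{[n]}=A$, then the marginal of $p(B,\cdot)$ on $\mathcal P_n$ is*

$$p_n(A,A')=(k)_{\#A'}\prod_{b\in A}\frac{\varrho(A'|_b)}{(k)_{\#(A'|_b)}}.\tag{2}$$

*The $p_n$ are exchangeable transition matrices, and they are consistent: if $A^*\in\mathcal P_{n+1}$ restricts to $A$, then $p_{n+1}(A^*,\cdot)$ has marginal $p_n(A,\cdot)$.*

**(b)** *The kernel $p$ has exactly one stationary law $\theta$. This law is exchangeable, and $\theta_n$ is the only stationary law of $p_n$.*

This is the main result of Crane [1, §3], where (b) is stated under the assumption $\nu\{(1,0,\dots,0)\}<1$. Crane obtains his kernel on $\mathcal P$ by extending the matrices (2). By (a), it is the kernel $p$ above. We prove the theorem in Section 3 and its continuous-time version [1, §4] in Section 4.

## 2. Earlier proofs and what is new

Crane [1] proves consistency by summing (2) over three kinds of insertion of $n+1$, and then applies Kolmogorov's extension theorem. Later work made this computation unnecessary. Crane and Lalley [2, §3] and Crane [3, §2.5], [4] represent a step by a random map, on colourings or on partitions, that commutes with restriction. We use that known representation and verify everything we need about it.

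I know of two earlier routes to (b).

- **Finite chains** [1, §3.1]. One proves that each $p_n$ is irreducible and invokes the existence and uniqueness theorem for finite chains. One then proves that the finite stationary laws are compatible and exchangeable, and extends them to $\mathcal P$.
- **Random matrices** [2, §§4–5]. One conditions on the paintbox frequencies, so that the sites become independent chains driven by common random stochastic matrices. One proves that products of these matrices contract the simplex, and obtains a stationary law on the simplex by compactness. This route covers a wider class of exchangeable chains. It gives $O(\log n)$ mixing under a positivity hypothesis, and cutoff under a density hypothesis. Under the latter, Feng and Paguyo [5] recently found the limit profile.

**The new part is the proof of (b).** We do not condition on the frequencies. The sites are then dependent, but the update at any one site is a *uniform* random function $[k]\to[k]$. Its law does not involve $\nu$, and existence and uniqueness follow from this one-site law.

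The proof needs no irreducibility, finite-chain ergodic theorem, extension of finite stationary laws, compactness argument or matrix product. It also constructs the stationary partition explicitly and needs no assumption on $\nu$.

The device of composing random maps backwards is classical; see Letac [6], Propp and Wilson [7], and Diaconis and Freedman [8]. Compositions of uniform random functions are also well studied; see, for example, [9]. No result from these references is assumed.

## 3. Proof of the theorem

### Colours

A *colouring* is a function $x$ with values in $[k]$, and $\Pi(x)$ is its partition into colour classes. A partition with $m$ blocks has $(k)_m$ colourings, and any two of them differ by a permutation of the colours.

Define $W_a(i)=j$ when $i\in C_{a,\sigma_a(j)}$. Then $W_1,\dots,W_k$ are i.i.d. colourings of $\mathbb N$ with $\Pi(W_a)=C_a$. Since $\sigma_a$ is uniform, permuting the colours does not change the law of $W_a$. Hence, for every colouring $w$ of a finite set $b$,

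$$\mathbb P(W_a|_b=w)=\frac{\varrho(\Pi(w))}{(k)_{\#\Pi(w)}}.\tag{3}$$

Define a random map $F$ on colourings of $\mathbb N$ by

$$F(x)(i)=f_i(x(i)),\qquad\text{where } f_i(a)=W_a(i).$$

Thus $F(x)$ copies $W_a$ on the set where $x=a$. If $x$ gives each block $B_a$ the colour $a$, then the colour classes of $F(x)$ are exactly the sets (1). Using another colouring of $B$ only reorders the i.i.d. variables $W_a$. Therefore

$$\Pi(F(x))\ \text{ has law }\ p(\Pi(x),\cdot)\qquad\text{for every }x.\tag{4}$$

### Proof of (a)

Let $x$ be a colouring of $B$. On different blocks of $A$, the colouring $F(x)$ copies different, hence independent, $W_a$. By (3), each colouring $y$ of $A'$ satisfies

$$\mathbb P\bigl(F(x)|_{[n]}=y\bigr)=\prod_{b\in A}\frac{\varrho(A'|_b)}{(k)_{\#(A'|_b)}}.$$

There are $(k)_{\#A'}$ such $y$, which proves (2). Since $\varrho$ is exchangeable, (2) is unchanged when $A$ and $A'$ are relabelled by the same permutation of $[n]$.

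For consistency, choose $B$ extending $A^*$. Then $p_{n+1}(A^*,\cdot)$ and $p_n(A,\cdot)$ are marginals of the single law $p(B,\cdot)$. ∎

In particular, $(\eta p)_n=\eta_np_n$ for every law $\eta$ on $\mathcal P$.

### Proof of (b)

Fix a site $i$. The values $W_1(i),\dots,W_k(i)$ are independent, and they are uniform by (3) with $b=\{i\}$. So **$f_i$ is a uniform random function from $[k]$ to $[k]$.** In particular, it is constant with probability $k^{1-k}>0$.

Let $F_1,F_2,\dots$ be independent copies of $F$, with site maps $f_{t,i}$, and put $G_t=F_1\circ\dots\circ F_t$. Almost surely, for every $i$, some $f_{t,i}$ is constant. From that $t$ onwards,

$$f_{1,i}\circ f_{2,i}\circ\dots\circ f_{t,i}$$

is a constant function whose value does not depend on $t$. Call this value $Z(i)$. Thus, almost surely, for every $n$ and every colouring $x$,

$$G_t(x)|_{[n]}=Z|_{[n]}\qquad\text{for all large }t.\tag{5}$$

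Let $\theta$ be the law of $\Pi(Z)$.

*Stationarity.* We have $Z=F_1(Z')$, where $Z'$ is built in the same way from $F_2,F_3,\dots$. The colouring $Z'$ has the law of $Z$ and is independent of $F_1$. By (4), $\theta=\theta p$.

*Uniqueness.* Applying (4) to $F_t,\dots,F_1$ in turn shows that $\Pi(G_t(x))$ has law $p^t(\Pi(x),\cdot)$. By (a) and (5), $p_n^t(A,\cdot)\to\theta_n$ for every $A\in\mathcal P_n$. A stationary law $\mu$ of $p_n$ therefore satisfies $\mu=\mu p_n^t\to\theta_n$, so $\mu=\theta_n$. If $\eta$ is stationary for $p$, then each $\eta_n$ is stationary for $p_n$, so $\eta=\theta$.

*Exchangeability.* By (3), each $W_a$ is an exchangeable sequence. Permuting the sites $i$ therefore preserves the law of the array $(f_{t,i})$. Each $Z(i)$ is the same function of $(f_{t,i})_{t\ge1}$, so $Z$ and $\Pi(Z)$ are exchangeable. ∎

**Remark.** The paintbox form of $\varrho$ was used only for the assertions of exchangeability. Everything else in the theorem, and both corollaries below, hold with the same proofs for an arbitrary law $\varrho$ on $\mathcal P$.

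## 4. Rate of convergence and continuous time

**Corollary 1.** *For every $A\in\mathcal P_n$ and every integer $t\ge0$,*

$$\|p_n^t(A,\cdot)-\theta_n\|_{\mathrm{TV}}\le(n-1)(1-1/k)^t.$$

*Proof.* Let $\tilde A\in\mathcal P_n$. Choose colourings $x,y$ of $\mathbb N$ that induce $A,\tilde A$ on $[n]$ and satisfy $x(1)=y(1)$.

A uniform random function merges two given distinct colours with probability $1/k$, and equal colours stay equal. So $G_t(x)$ and $G_t(y)$ agree at site $1$, and they differ at any other given site with probability at most $(1-1/k)^t$. A union bound gives

$$\|p_n^t(A,\cdot)-p_n^t(\tilde A,\cdot)\|_{\mathrm{TV}}\le\mathbb P\bigl(G_t(x)|_{[n]}\ne G_t(y)|_{[n]}\bigr)\le(n-1)(1-1/k)^t.$$

Now average over $\tilde A$ with law $\theta_n$. ∎

Thus the distance is at most $\varepsilon$ once $t\ge k\log(n/\varepsilon)$, for every $\nu$. The bound in Corollary 1 is attained when $k\ge2$, $n=2$, $A=\{\{1\},\{2\}\}$ and $\nu$ is the point mass at $(1,0,\dots,0)$. In that case blocks never split, and the two singletons merge with probability $1/k$ at each step. For a fixed $\nu$ satisfying their density hypothesis, [2] and [5] give finer asymptotics as $n\to\infty$.

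For continuous time, fix $\lambda>0$. Mark the points of a rate-$\lambda$ Poisson process $(N_u)_{u\ge0}$ with independent copies of $(C_1,\dots,C_k)$. This gives a Poisson point process of intensity $du\otimes\lambda\varrho^{\otimes k}$. At each point, perform the step (1) with fresh permutations. This is Crane's Poissonian construction.

**Corollary 2.** *The resulting process is a càdlàg Feller process on $\mathcal P$. Its restriction to $[n]$ is Markov with generator $\lambda(p_n-I)$. Its unique stationary law is $\theta$. From any initial law, the law of its restriction to $[n]$ at time $u$ is within $(n-1)e^{-\lambda u/k}$ of $\theta_n$ in total variation.*

*Proof.* The process is the discrete chain observed at time $N_u$. It has right-continuous step paths and is Markov, with semigroup

$$P_u=\sum_{t\ge0}e^{-\lambda u}\frac{(\lambda u)^t}{t!}\,p^t.$$

By part (a), $(\eta P_u)_n=\eta_ne^{\lambda u(p_n-I)}$ for every $\eta$. This proves that the restrictions are Markov with the stated generators.

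It also shows that $P_u$ preserves the functions that depend only on a finite restriction. These are uniformly dense in $C(\mathcal P)$, so $P_u$ preserves $C(\mathcal P)$. Together with $\|P_u\varphi-\varphi\|_\infty\le2(1-e^{-\lambda u})\|\varphi\|_\infty$, this gives the Feller property.

Since $\theta p=\theta$, we have $\theta P_u=\theta$. Averaging Corollary 1 over the initial state and over $N_u$ gives the bound

$$(n-1)\,\mathbb E\bigl[(1-1/k)^{N_u}\bigr]=(n-1)e^{-\lambda u/k}.$$

This tends to $0$ as $u\to\infty$, so every stationary law has marginals $\theta_n$ and equals $\theta$. ∎
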